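\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\gll}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\wri}{\operatorname{wr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hf}{\tfrac12}

\title{Coordinate changes act on Khovanov--Rozansky homology}
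\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that colored $\gll_N$-link homology with potential $P$, over any commutative ring $R$, is a functor of the algebra $R[x]/(P)$. This integrates the known actions of $\sll_2$ and of the Witt algebra and defines them over $\ZZ$. As consequences we obtain Steenrod operations, a finite-dimensional $\mathrm{PGL}_2$-equivariant link homology, and the decategorification of the $p$-DG structure on equivariant $\gll_N$-homology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Vector fields on the line act on several link homology theories. Khovanov and Rozansky \cite{KR} found such an action on triply graded homology, and the operators of Shumakovitch \cite{Sh} and Wang \cite{Wa} come from the constant vector field. Qi, Robert, Sussan and Wagner made the positive half of the Witt algebra act on $\gll_N$-foams \cite{QRSW1}. They then constructed an $\sll_2$-action on equivariant $\gll_N$-link homology, compatible with cobordisms \cite{QRSW2}, which has since been carried over to skein lasagna modules \cite{QRSWW}. Gu\'erin and Roz enlarged it to a Witt action, first for uncolored links \cite{GR1} and recently for links colored by exterior powers \cite{GR2}. The actions of \cite{QRSW2,GR1,GR2} are infinitesimal, and they need $2$ to be invertible.

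A vector field is an infinitesimal change of the variable $x$. We show that the changes of variable themselves act. They need not come from automorphisms of the line: any isomorphism between the algebras $A_P=R[x]/(P)$ attached to the unknot will do, where $P$ is monic of degree $N$. For $N=2$ and uncolored links this goes back to Khovanov \cite{Kh1}, whose complex is built from the algebra. For larger $N$ the construction uses the generator $x$ throughout. Over $\mathbb{C}$, the decomposition theorem of Rose and Wedrich \cite{RWe} shows that the homology groups depend only on the multiplicities of the roots of $P$.

Let $C(D)_P$ be the complex of a colored link diagram $D$ with potential $P$. Our results are as follows.

\begin{theo}
Let $R$ be any commutative ring.
\begin{itemize}
\item Every isomorphism of $R$-algebras $\varphi\colon A_Q\to A_P$ induces an isomorphism of complexes $\Phi_\varphi\colon C(D)_Q\to C(D)_P$, compatible with composition and base change. This structure is an invariant of colored oriented links (Theorem~\ref{thm:inv}).
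\item Cobordism maps commute with $\Phi_\varphi$ up to homotopy and an explicit unit. For uncolored links, $P$ and $Q$ define isomorphic monoidal functors if and only if $A_P\cong A_Q$ as Frobenius algebras (Section~\ref{sec:fun}).
\item Every isomorphism between the foam theories of $Q$ and $P$ that is the identity on webs comes from a unique $\varphi$, up to rescaling the basic foams by units (Theorem~\ref{thm:all}).
\item The $\sll_2$- and Witt actions exist over $\ZZ$, with divided powers, and the reduced Steenrod powers act in every positive characteristic (Corollary~\ref{cor:witt}).
\item Over an algebraically closed field, the equivariant complex extends to a $\mathrm{PGL}_2$-equivariant complex of vector bundles on $\PP^N$. For uncolored links and $N<p$, an Euler characteristic on $\PP^N$ gives the Grothendieck class of the $p$-DG invariant of \cite{QRSW2} explicitly, in terms of the $\gll_n$-polynomials of sublinks for $n\le N$ (Theorems~\ref{thm:euler} and~\ref{thm:pdg}).
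\end{itemize}
\end{theo}

The last item answers a question left open in \cite[Section 6.4]{QRSW2}. The condition $N<p$ is necessary for the class to be defined for all links. We also extend the Shumakovitch--Wang splitting theorem from primes to prime powers.

A change of variable multiplies each denominator of the Robert--Wagner formula \cite{RW} by a unit. Evaluations deformed by such units were studied by Khovanov and Kitchloo \cite{KK}. For foams with boundary one meets square roots of these units, and we remove them using rotation numbers. Twists and relative homotopy categories are used as in \cite{KR,QRSW2}. The proof of invariance differs from the earlier ones in that no Reidemeister map is written down. Following an idea of Bar-Natan \cite{BN}, we view such a map as a generator of the homology of an unlink. We then find how this generator transforms by computing a determinant at a potential with one double root.

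\subsection{Outline}
Section~\ref{sec:back} introduces equivariant modules. The action is defined on foams in Section~\ref{sec:foams} and on link homology in Section~\ref{sec:link}. Section~\ref{sec:fun} treats cobordisms. The consequences are drawn in Section~\ref{sec:spec}, and Section~\ref{sec:ex} contains examples.

\subsection{Conventions}
Rings are commutative. We fix $N\ge2$ and put $\ZZ_N=\ZZ[X_1,\dots,X_N]^{S_N}=\ZZ[E_1,\dots,E_N]$ and $\Bbbk_N=\ZZ_N\otimes\Bbbk$. Links are oriented, and each component has a thickness between $1$ and $N$. A link is \emph{uncolored} if all thicknesses are $1$. We write $|L|$ for the number of components of $L$ and $\lk(L)$ for the sum of their pairwise linking numbers. For a component $K$ of a diagram, $\wri(K)$ is the sum of the signs of its self-crossings.

\section{Homological background}\label{sec:back}

\subsection{Coordinate changes}
A \emph{potential} over $R$ is a monic $P\in R[x]$ of degree $N$. It amounts to a ring map $\ZZ_N\to R$, the one sending $\prod_i(x-X_i)$ to $P$. We denote by $M_P$ the base change of a $\ZZ_N$-module $M$ along this map.

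A \emph{coordinate change} $\varphi\colon Q\to P$ is an $R$-algebra isomorphism $A_Q\to A_P$. It is determined by $P$ and $g=\varphi(x)=\sum_{n<N}b_nx^n$, since $Q$ is the characteristic polynomial of $g$. Put
\[
u_{ij}=\frac{g(X_i)-g(X_j)}{X_i-X_j}\qquad(i\ne j).
\]
By Vandermonde's formula, the determinant of $1,g,\dots,g^{N-1}$ in the basis $1,x,\dots,x^{N-1}$ is $\prod_{i<j}u_{ij}$. Every coordinate change is therefore a base change of a universal one, defined over
\[
\G=\ZZ_N[b_0,\dots,b_{N-1}]\Big[\prod_{i<j}u_{ij}^{-1}\Big],\qquad
P=\prod_i(x-X_i),\quad Q=\prod_i\big(x-g(X_i)\big).
\]
The polynomials $u_{ij}$ are monic of degree one in $b_1$, hence irreducible. Thus
\begin{equation}\label{eq:units}
\text{the units of }\G\otimes_{\ZZ_N}\ZZ[X_1,\dots,X_N]\text{ are the }\pm\prod_{i<j}u_{ij}^{n_{ij}},\quad n_{ij}\in\ZZ .
\end{equation}

\subsection{Equivariant modules}
\begin{dfn}
An \emph{equivariant module} is a $\ZZ_N$-module $M$ with an isomorphism $\Phi_\varphi\colon M_Q\to M_P$ for every coordinate change $\varphi\colon Q\to P$ over every ring, compatible with composition and base change. An element $v\in M$ is \emph{invariant} if $\Phi_\varphi(v\otimes1)=v\otimes1$ for all $\varphi$.
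\end{dfn}

It suffices to give $\Phi_\varphi$ over $\G$, and we often write $\Phi$ for it. In other words, these are the comodules over the Hopf algebroid $(\ZZ_N,\G)$. The map $\ZZ_N\to\G$ given by $P$ is flat, and inverting coordinate changes exchanges it with the one given by $Q$. So the homology of an equivariant complex is equivariant.

The \emph{relative homotopy category} is obtained from the homotopy category of equivariant complexes by inverting the maps which are homotopy equivalences over $\ZZ_N$. An isomorphism in it induces isomorphisms $H(C_P)\cong H(C'_P)$, for all $P$, that commute with all $\Phi_\varphi$.

\begin{lem}\label{lem:roof}
Let $E,C,C'$ be bounded equivariant complexes of finitely generated free $\ZZ_N$-modules, and let $\mu\colon E\otimes C\to C'$ be an equivariant chain map. Assume that $H(E)$ is free and concentrated in degree $0$. Let $z$ be a cycle whose class is invariant and is part of a basis, and suppose that $f=\mu(z\otimes-)$ is a homotopy equivalence. Then $f$ lifts to an isomorphism in the relative homotopy category, and $\Phi_\varphi f$ is homotopic to $f\Phi_\varphi$ for all $\varphi$.
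\end{lem}

\begin{proof}
Let $E'\subset E$ consist of all terms of negative degree, together with $dE^{-1}\oplus\ZZ_Nz$ in degree $0$. It is an equivariant subcomplex, and the map $E'\to H^0(E')=\ZZ_N$ is equivariant. Since $H(E)$ is free, $E'$ is the direct sum of $\ZZ_Nz$ and a contractible complex. Both arrows in $C\leftarrow E'\otimes C\to C'$ are therefore homotopy equivalences over $\ZZ_N$, and this roof lifts $f$. Over $\G$ we have $\Phi(z)-z=dy$ for some $y$, and $\mu(y\otimes-)\circ\Phi$ is the required homotopy.
\end{proof}

\section{Coordinate changes on foams}\label{sec:foams}

\subsection{Webs and foams}
We use webs and foams as in \cite[Section 3.1]{QRSW2}. Up to isotopy, a foam is a composition of traces of isotopies, decorations, and \emph{basic foams}: associativity foams, digon-cups, digon-caps, zips, unzips, cups, caps and saddles.

An edge or facet of thickness $a$ is decorated by elements of $B_a=\ZZ[X_1,\dots,X_N]^{S_a\times S_{N-a}}$. Such an element $f$ has a value $f(I)$ on each $a$-element subset $I$ of $\{1,\dots,N\}$. The substitution $X_i\mapsto g(X_i)$ makes $B_a$ an equivariant algebra, and we write it $f\mapsto\varphi(f)$. The formulas
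\[
\delta(I)=\prod_{i<j,\ i,j\in I}u_{ij},\qquad w(I)=\prod_{i\in I}\prod_{j\ne i}u_{ij}
\]
define units $\delta=\delta_a$ and $w=w_a$ of $B_a\otimes_{\ZZ_N}\G$.

A \emph{coloring} $c$ gives each edge or facet of thickness $a$ an $a$-element subset, so that a thick color is the disjoint union of the adjacent thin ones. The edges whose color contains $i$ form oriented circles $\Gamma_i$. The edges or facets whose color contains exactly one of $i,j$ form circles $\Gamma_{ij}$ or a surface $F_{ij}$. The evaluation of a closed foam $F$ with decoration $f$ is
\begin{equation}\label{eq:RW}
\langle F\rangle=\sum_c\pm\frac{f(c)}{\prod_{i<j}(X_i-X_j)^{\chi(F_{ij})/2}}\ \in\ZZ_N ,
\end{equation}
where the sign depends only on the undecorated colored foam. The state space $\F(\Gamma)$ is spanned by the foams from $\emptyset$ to $\Gamma$, modulo the kernel of the pairing $(F,G)=\langle\overline G\circ F\rangle$, where $\overline G$ is the reflection of $G$. We need two facts from \cite[Sections 3 and 4]{RW}.
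\begin{enumerate}
\item[(F1)] The functor $\F$ is monoidal, and $\F(\Gamma)$ is free of rank the number of colorings of $\Gamma$.
\item[(F2)] The state space of a generalized theta web with branches $a_1,\dots,a_r$ (a circle if $r=1$) is free of rank one over $\ZZ[X_1,\dots,X_N]^{S_{a_1}\times\dots\times S_{a_r}\times S_{N-\sum a_s}}$. A generator is the obvious undecorated foam.
\end{enumerate}
Applying (F1) to the bent cylinder on $\Gamma$ writes the identity of $\Gamma$ as a sum of foams factoring through $\emptyset$. So the pairing is perfect.

\begin{lem}\label{lem:det}
A decoration $f$ of $\Gamma$, with coefficients in any $\ZZ[X_1,\dots,X_N]$-algebra, acts on the state space with determinant $\prod_cf(c)$.
\end{lem}

\begin{proof}
It suffices to treat a decoration with indeterminate coefficients, and to work over $\QQ(X_1,\dots,X_N)$. There $B_a$ becomes the algebra of all functions on $a$-element subsets, so the state space splits according to assignments of subsets to edges. The summand of a coloring is nonzero: the foam $\Gamma\times S^1$ decorated by its idempotent evaluates to $\pm1$, and $\F$ is monoidal. By (F1) these summands are lines and there are no others.
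\end{proof}

\subsection{Gauges and green dots}
A \emph{gauge} $\gamma$ on a web assigns a rational number $\gamma_{ij}(c)$ to each coloring $c$ and each unordered pair $i\neq j$. The empty web has gauge $0$. For a colored edge put $\epsilon_i=1$ if its color contains $i$, and $\epsilon_i=0$ otherwise. A \emph{green dot} with label $(\alpha,\beta)\in\QQ^2$ on this edge is the gauge
\[
\gamma_{ij}=\alpha\,\epsilon_i\epsilon_j+\beta\,(\epsilon_i+\epsilon_j).
\]
The dot is \emph{integral} if $(\alpha,\beta)\in\ZZ^2$. In that case $\prod_{i<j}u_{ij}^{\gamma_{ij}}$ is the decoration $\delta^\alpha w^\beta$.

Let $m_{ij}$ be the number of merge vertices at which $i$ and $j$ arrive along different edges. Let $\rho_i$ be the number of counterclockwise circles of $\Gamma_i$ minus the number of clockwise ones. The \emph{standard gauge} is
\[
\gamma^{\mathrm{st}}_{ij}=\hf(m_{ij}-\rho_i-\rho_j).
\]
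A gauge is \emph{admissible} if it differs from the standard one by a sum of integral green dots.

The contribution of a merge vertex to $m_{ij}$ is a dot $(1,0)$ on its thick edge and dots $(-1,0)$ on its thin edges. If all vertices are drawn pointing upward, then $\rho_i=\sum_er_e\epsilon_i(e)$, where $r_e\in\ZZ$ is the turning number of the edge $e$. Hence twice an admissible gauge is a sum of integral dots.

For a colored foam $F\colon(\Gamma,\gamma)\to(\Gamma',\gamma')$ put
\begin{equation}\label{eq:e}
e_{ij}(F)=\gamma'_{ij}-\gamma_{ij}-\hf\chi(F_{ij}).
\end{equation}
This is additive under composition, because $\Gamma_{ij}$ is a union of circles.

\begin{lem}\label{lem:local}
If both gauges are admissible, the $e_{ij}(F)$ are integers, and there is an invertible decoration $\omega_F$ of $F$ over $\G$ whose value on each coloring is $\prod_{i<j}u_{ij}^{e_{ij}(F)}$.
\end{lem}

\begin{proof}
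By additivity we may assume that the gauges are standard and that $F$ is basic or the trace of an isotopy. For isotopies and associativity foams, $m_{ij}$ and $\rho_i$ do not change and $\chi(F_{ij})=0$. So $\omega_F=1$.

For the four foams in the table below $\rho_i$ does not change, and only pairs $i,j$ lying in different thin facets contribute. For these pairs we have:
\[
\begin{array}{l|cccc}
&\text{digon-cup}&\text{digon-cap}&\text{zip}&\text{unzip}\\\hline
\text{change of }m_{ij}&1&-1&1&-1\\
\chi(F_{ij})&1&1&-1&-1\\
\omega_F&1&\delta_a\delta_b/\delta_{a+b}&\delta_{a+b}/\delta_a\delta_b&1
\end{array}
\]

Finally, put $\chi=1$ for a cup or cap and $\chi=-1$ for a saddle. Then $\chi(F_{ij})=\chi\cdot(\epsilon_i+\epsilon_j-2\epsilon_i\epsilon_j)$. The number $\rho_i$ changes by $\sigma\epsilon_i$, where $\sigma=\pm1$ is the change of total turning in the oriented local model. Hence $\omega_F=\delta^{\chi}w^{-(\chi+\sigma)/2}$, and $\chi+\sigma$ is even.
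\end{proof}

\subsection{The action}
Let $\Phi(F)$ be the foam obtained from $F$ by applying $\varphi$ to its decoration and multiplying by $\omega_F$.

\begin{prop}\label{prop:action}
For each admissible gauge, $\Phi$ makes $\F(\Gamma)$ an equivariant module. For a foam $F$ between webs with admissible gauges one has $\Phi\circ\F(F)=\F(\Phi(F))\circ\Phi$. In particular, an undecorated foam with all $e_{ij}=0$ induces an equivariant map.
\end{prop}

\begin{proof}
Work over $\G$. By \eqref{eq:RW}, a decoration matters only through its values on colorings. So $\Phi$ respects composition of foams. For closed $F$, the same formula gives
\begin{equation}\label{eq:closed}
\langle\Phi(F)\rangle=\langle F\rangle\big(g(X_1),\dots,g(X_N)\big).
\end{equation}
Thus if a combination $v$ of foams is zero in $\F(\Gamma)$, then $\langle\Phi(G)\circ\Phi(v)\rangle=0$ for all $G\colon\Gamma\to\emptyset$. The $g(X_i)$ are distinct. So, over the field of rational functions in the $X_i$ and $b_n$, the decorations $\omega_G\varphi(f)$ span all functions on the colorings of $G$. Hence $\Phi(v)$ pairs to zero with every foam, and it vanishes because the pairing is perfect. This shows that $\Phi\colon\F(\Gamma)_Q\to\F(\Gamma)_P$ is well defined.

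Each $u_{ij}$ is a ratio of differences of roots, so it is multiplicative under composition of coordinate changes, and it equals $1$ for the identity. Therefore $\Phi_{\varphi\psi}=\Phi_\varphi\Phi_\psi$ and $\Phi_{\mathrm{id}}=\mathrm{id}$. In particular $\Phi_\varphi$ is invertible.
\end{proof}

Now specialize $X_1=X_2=0$ and $X_i=i$ for $i\ge3$. This gives a potential $P_0$ with $A_{P_0}=\QQ[x]/(x^2)\times\QQ^{N-2}$. Over $\QQ[t^{\pm1}]$, let $\varphi_t$ be the automorphism which multiplies $x$ by $t$ in the first factor and fixes the others. For $\varphi_t$ one has $u_{12}=t$, and all other $u_{ij}$ equal $1$.

\begin{prop}\label{prop:det}
Let $\pi$ be an idempotent decoration of $\Gamma$ for the potential $P_0$, and let $\gamma$ be admissible. Then $\Phi_{\varphi_t}$ preserves $\pi\F(\Gamma)_{P_0}$, and its determinant there is $t^n$ with $n=\sum_{\pi(c)=1}\gamma_{12}(c)$.
\end{prop}

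\begin{proof}
The idempotent $\varphi_t(\pi)$ does not depend on $t$, so it equals $\pi$. Decorations are self-adjoint, so the pairing is perfect on $\pi\F(\Gamma)_{P_0}$. Let $v$ be the decoration $\prod u_{ij}^{2\gamma_{ij}}$ of $\Gamma$. For $G\colon\emptyset\to\Gamma$ we have $e_{ij}(\overline G)=e_{ij}(G)-2\gamma_{ij}$. So \eqref{eq:closed} gives $(\Phi F,v^{-1}\Phi G)=(F,G)$, and $\det(\Phi)^2=\det(v)$ on this summand. Lemma~\ref{lem:det}, applied to $1-\pi+\pi v$, shows that $\det(v)=t^{2n}$. The sign of $\det\Phi$ is fixed by setting $t=1$.
\end{proof}

\subsection{All isomorphisms of foam theories}\label{sec:all}
Let $\Gamma,\Gamma'$ be webs in a disk with the same boundary, and let $\Gamma^\vee$ be the reflection of $\Gamma$ with its orientation reversed. As in \cite{ETW}, the module of foams from $\Gamma$ to $\Gamma'$ is $\Hom_P(\Gamma,\Gamma')=\F(\Gamma^\vee\cup\Gamma')_P$. An \emph{isomorphism of foam theories} is a family of $R$-linear isomorphisms $\Hom_Q(\Gamma,\Gamma')\to\Hom_P(\Gamma,\Gamma')$ which respects stacking and planar gluing and fixes traces of isotopies. A \emph{rescaling} is an automorphism which fixes all decorations and multiplies each basic foam by an invertible decoration.

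For standard gauges, the decorations found in Lemma~\ref{lem:local} depend only on the local model. So $\Phi_\varphi$ makes sense for foams with corners. It is well defined on $\Hom_Q(\Gamma,\Gamma')$, as one sees by gluing on a bent identity and using Proposition~\ref{prop:action}. Thus it is an isomorphism of foam theories.

\begin{thm}\label{thm:all}
Every isomorphism $\Psi$ from the foam theory of $Q$ to that of $P$ is uniquely of the form $\Phi_\varphi\circ\Theta$, with $\varphi$ a coordinate change and $\Theta$ a rescaling.
\end{thm}

\begin{proof}
By (F2), the endomorphism algebra of a strand of thickness $a$ is $(B_a)_Q$. For $a=1$ this is $A_Q$, so $\Psi$ restricts to a coordinate change $\varphi$, which is the only possible choice. Put $\Theta=\Phi_\varphi^{-1}\Psi$.

Consider a tree splitting a strand of thickness $a$ into strands of thickness $1$. By (F2) its endomorphism algebra is generated by decorations of the thin strands, so $\Theta$ fixes it. This algebra is free over $(B_a)_Q$. Hence $\Theta$ fixes all decorations.

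For a basic foam $b\colon\Gamma\to\Gamma'$, the web $\Gamma^\vee\cup\Gamma'$ is a circle or a theta web, or it becomes a generalized theta web after an associativity isomorphism. So $\Hom_Q(\Gamma,\Gamma')$ is free of rank one on $b$ over its ring of decorations. As $\Theta$ is a linear automorphism of this module, it multiplies $b$ by a unit.
\end{proof}

We do not classify the rescalings.

\section{Link homology, definition and invariance}\label{sec:link}

\subsection{Link homology}
Draw a crossing $x$ pointing upward. Call its lower ends $I$ (left) and $J$ (right), and its upper ends $I'$ (left) and $J'$ (right). The strand from $I$ to $J'$ has thickness $a$ and the other has thickness $b$. For $0\le s\le\min(a,b)$ let $W_s$ be the square ladder web with these ends and the following four inner edges:
\begin{itemize}
\item a left side $S$ of thickness $s$ and a right side $U$ of thickness $a+b-s$;
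\item a lower rung $M$, directed to the right, and an upper rung $M'$, directed to the left.
\end{itemize}
We use the same letters for edges and for their colors. Let $d\colon W_s\to W_{s+1}$ be the undecorated foam which pushes a sheet of thickness $1$ across the square. It is a product except for one horizontal disk of thickness $1$ filling the square.

A positive crossing is replaced by the complex $W_0\to W_1\to\cdots$, with $W_s$ in degree $s$. A negative crossing is replaced by the reflected complex, with $W_s$ in degree $-s$. If $a=b$ we lower all degrees by $a\sgn(x)$. Using the left-right mirror of the ladder gives an isomorphic complex. Applying $\F$ to the resolutions of a diagram $D$ yields the complex $C(D)$ over $\ZZ_N$.

We use the following facts from \cite{ETW}, where the adjustments needed over $\ZZ$ are also indicated.
\begin{enumerate}
\item[(K1)] The two tangles in a Reidemeister move have homotopy equivalent complexes of webs and foams in the disk.
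\item[(K2)] Up to homotopy, a decoration can be moved along a component.
\item[(K3)] With suitable choices in (K1), the map of a movie depends up to homotopy only on the cobordism.
\end{enumerate}

Colors on the four ends extend to some $W_s$ exactly when $I+J=I'+J'$ as multisets. Put
\[
\Lambda=(I\cap I')\setminus J,\qquad\Lambda'=(J\cap J')\setminus I .
\]
Then $|\Lambda|=|\Lambda'|$, and the extensions correspond to the sets $S$ with $I\cap J\subset S\subset(I\cap J)\cup\Lambda$. Moreover $\Lambda=\emptyset$ if and only if $J'=I$ and $I'=J$. In that case we call the crossing \emph{transverse}.

Write $[e]$ for the dot $(1,0)$ on an edge $e$, and give each $W_s$ the gauge
\[
\kappa^x=\hf\sgn(x)\big([S]+[U]-[M]-[M']\big).
\]

\begin{lem}\label{lem:d}
Adding an element $m\in\Lambda$ to $S$ changes $\kappa^x_{mj}$ by $\hf\sgn(x)$ if $j\in\Lambda$, and by $-\hf\sgn(x)$ if $j\in\Lambda'$. It changes no other $\kappa^x_{ij}$. For the gauge $\sum_x\kappa^x$, all components of the differential have $e_{ij}=0$.
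\end{lem}

\begin{proof}
The element $m$ leaves $M,U,M'$ and enters $S$. It is the color of the disk in $d$, so $d_{ij}$ is a product unless $m\in\{i,j\}$. The surface $d_{mj}$ retracts onto the union of the disk and the curve $\Gamma_{mj}$ of the source. Hence $\chi(d_{mj})=1-\chi(Z)$, where $Z$ is the part of $\Gamma_{mj}$ on the boundary of the square. The possibilities for $j\ne m$ are as follows.
\[
\begin{array}{l|ccccccc}
\text{inner edges containing }j&\text{none}&SU&MU&UM'&S&MUM'&U\\\hline
Z&MUM'&MSM'&M'&M&\text{all}&\emptyset&MM'\\
\chi(d_{mj})&0&0&0&0&1&1&-1
\end{array}
\]
The columns headed $S$ and $MUM'$ are the cases $j\in\Lambda$, and the column headed $U$ is the case $j\in\Lambda'$. In each column the last entry is also the change of $([S]+[U]-[M]-[M'])_{mj}$. This proves the lemma for a positive crossing. For a negative one, both the gauge and the direction of the differential are reversed.
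\end{proof}

\subsection{Markings}
Draw $D$ with all crossings pointing upward. Its \emph{reference marking} consists of the following green dots:
\begin{itemize}
\item at each crossing, $(\hf,0)$ on $I'$ and $(-\hf,0)$ on $J$;
\item on each edge $e$ of $D$, the dot $(0,-\hf r_e)$, where $r_e$ is the turning number.
\end{itemize}
A \emph{marking} is the reference marking together with finitely many integral dots on $D$. Each resolution then receives the gauge $\sum_x\kappa^x$ plus the dots of the marking.

The dots of the second kind add up to $-\hf(\rho_i+\rho_j)$, so this gauge does not depend on how $D$ was drawn. The two merge vertices of $W_s$ contribute $[U]-[J]-[M]+[I']-[S]-[M']$ to $m_{ij}$. It follows that the gauge is admissible. By Lemma~\ref{lem:d} and Proposition~\ref{prop:action}, a marking makes $C(D)$ an equivariant complex.

Let $\ell(K)$ be the sum of the labels on a component $K$. The \emph{weight} of $K$ is
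\[
\wt(K)=\ell(K)+\wri(K)\,(2,-\hf)+(1,-\hf).
\]
It lies in $\ZZ^2$, because the turning number and the writhe of a knot diagram have opposite parity. A marking is \emph{balanced} if all weights are zero. Such markings exist: add one integral dot to each component.

\subsection{Unlinks}
Let $D$ be any diagram of an unlink, with a base point on each component. By (K1) and (K2), $H(C(D))$ sits in degree $0$ and is free of rank one over $B=\bigotimes_KB_{a_K}$, where $a_K$ is the thickness of $K$.

\begin{prop}\label{prop:unlink}
If $D$ has a balanced marking, then every generator $z$ of the $B$-module $H(C(D))$ is invariant.
\end{prop}

\begin{proof}
Over $\G$ we have $\Phi(z)=\lambda z$ with $\lambda$ a unit of $B\otimes\G$. Let $c$ be a choice of one color for each component. By \eqref{eq:units}, $\lambda(c)=\prod u_{ij}^{n_{ij}(c)}$; the sign is $+$ because $\lambda=1$ for the identity. We must show that all $n_{ij}(c)$ vanish, and by symmetry we consider $n_{12}$.

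Specialize to $P_0$ and $\varphi_t$. Let $\mathcal C$ be the set of colorings obtained from $c$ by exchanging $1$ and $2$ on some components. These are the colorings with the same specialization as $c$. So $n_{12}$ is constant on $\mathcal C$, and there is an idempotent $\pi\in B_{P_0}$ whose value is $1$ exactly on $\mathcal C$. We compute the determinant of $\Phi_{\varphi_t}$ on $\pi C(D)_{P_0}$ in two ways. Put
\[
\nu(c)=\sum_K\big(\hf(\epsilon_1+\epsilon_2)-\epsilon_1\epsilon_2\big)(K).
\]

\emph{On homology.} As $H(C(D))$ is free, the homology is $\pi B_{P_0}z$, and $\Phi(fz)=\varphi_t(f)\lambda z$. The equivariant module $B$ is the state space of disjoint circles, each with a dot $(-1,\hf)$, since for this gauge the cups have $e_{ij}=0$. By Proposition~\ref{prop:det} and Lemma~\ref{lem:det}, the determinant is $t$ to the power
\begin{equation}\label{eq:hom}
\sum_{c\in\mathcal C}\big(\nu(c)+n_{12}(c)\big).
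\end{equation}

\emph{On chains.} By Proposition~\ref{prop:det}, the exponent is the alternating sum of $\gamma_{12}$ over all colored resolutions whose colors at the base points lie in $\mathcal C$. Fix the colors on the edges of $D$, and sum first over the sets $S$ at the crossings. At a non-transverse crossing the signs $(-1)^{|S|}$ add up to zero. Each term of $\gamma_{12}$ depends on at most one of the sets $S$. So only two kinds of colorings of $D$ contribute.

(a) \emph{All crossings are transverse.} The coloring is then an element $c\in\mathcal C$. Two components cross an even number of times, so the sign is $+$. Here
\[
\kappa^x=\hf\sgn(x)\big([I\cap J]+[I\cup J]-[I\setminus J]-[J\setminus I]\big)
\]
is symmetric in $I$ and $J$. The crossings between two components therefore contribute a multiple of their linking number, which is zero. The self-crossings of $K$ contribute $\wri(K)\epsilon_1\epsilon_2$. The total is the value of dots $\ell(K)+\wri(K)(1,0)$ on the components.

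(b) \emph{Exactly one crossing $x$ is not transverse.} Then only $\kappa^x_{12}$ contributes. Following the strands around the diagram shows that $x$ is a self-crossing of a component $K$, and that $I'=I$ and $J'=J$ are the colors of the two loops of its oriented smoothing. By Lemma~\ref{lem:d}, $\kappa^x_{12}$ is an affine function of the indicator function of $S$. So its alternating sum vanishes unless $|\Lambda|=1$. By the same lemma it then vanishes unless $\{\Lambda,\Lambda'\}=\{\{1\},\{2\}\}$, in which case it is $-\hf\sgn(x)$. The signs at the other crossings multiply to $+$, because the two loops and the other components are closed curves, any two of which cross an even number of times.

For given $x$ and $c\in\mathcal C$, there is one such coloring if $c(K)$ contains exactly one of $1$ and $2$, and none otherwise. The total is therefore $-\hf\sum_K\wri(K)(\epsilon_1+\epsilon_2-2\epsilon_1\epsilon_2)$, the value of dots $\wri(K)(1,-\hf)$.

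Adding (a) and (b) gives dots $\ell(K)+\wri(K)(2,-\hf)=(-1,\hf)$. So the exponent is $\sum_{c\in\mathcal C}\nu(c)$. The alternating product of the determinants on chain groups equals the determinant on homology. Comparing with \eqref{eq:hom}, we get $n_{12}(c)=0$.
\end{proof}

\subsection{Reidemeister moves and sliding of green dots}
The \emph{local weight} of a strand of a marked tangle is $\ell+\wri\cdot(2,-\hf)$, computed from the dots and self-crossings of that strand.

\begin{prop}\label{prop:move}
Let $D$ and $D'$ be marked diagrams which agree outside a disk. Suppose that the tangles $T,T'$ inside it are the two sides of a Reidemeister move, or the same single crossing. Let $f$ be the equivalence of \textup{(K1)} in the first case and the identity in the second. If corresponding strands have equal local weights, then $f\colon C(D)\to C(D')$ lifts to an isomorphism in the relative homotopy category, and it commutes with all $\Phi_\varphi$ up to homotopy.
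\end{prop}

\begin{proof}
Draw $T$ and $T'$ below a horizontal line, meeting it vertically, with all crossings pointing upward. Let $T^\vee$ be the mirror image of $T$ in this line, with its orientation reversed. Then $D_0=T^\vee\cup T'$ is a diagram of an unlink. Keep the dots of $T'$, and put the negatives of the dots of $T$ on $T^\vee$. Add $(-\hf,0)$ at every boundary point, and $(0,\hf)$ at every point where a strand enters $T$.

These dots form a marking of $D_0$. To see this, compare them modulo $\ZZ^2$ with the reference marking on $T^\vee$. In the first coordinate they differ by $\hf$ at all four ends of each crossing and at each boundary point, hence by an integer on each edge. In the second coordinate they differ by $r_e$ on the edge $e$, plus $\hf$ if $e$ starts on the boundary of $T$. This is an integer, since $r_e\in\hf+\ZZ$ exactly for those edges.

Each component of $D_0$ receives $(-1,\hf)$ from its two boundary points. Its weight is thus the difference of the two local weights, so the marking is balanced.

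Up to signs on its summands, $C(D_0)$ is the complex of morphisms from the complex of $T$ to that of $T'$. A foam $G\colon\emptyset\to\Gamma^\vee\cup\Gamma'$ is bent to a foam from $\Gamma$ to $\Gamma'$. Extending it by the identity outside the disk gives a foam $\widehat G$. This defines a chain map
\[
\mu\colon C(D_0)\otimes C(D)\to C(D').
\]
We claim that $\mu$ is equivariant. Color $\widehat G$, and let $2n$ be the number of boundary points whose color contains exactly one of $i,j$. Then $\chi(\widehat G_{ij})=\chi(G_{ij})-n$, since $n$ strips have been glued on. Each element of $\{1,\dots,N\}$ enters $T$ as often as it leaves. So the boundary dots contribute $\frac14\sum(\epsilon_i+\epsilon_j-2\epsilon_i\epsilon_j)=n/2$ to the gauge of $D_0$, the sum being over all boundary points. Also $\kappa$ changes sign on $T^\vee$. Hence $e_{ij}(\widehat G)=e_{ij}(G)$, and the claim follows from Proposition~\ref{prop:action}.

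Finally, $f$ is a cycle of $C(D_0)$, and its class generates the homology over $B$. Indeed, composition with $f$ identifies this homology with that of the endomorphism complex of $T$. The latter is a $B$-algebra which is free of rank one, so it is generated by its unit. Proposition~\ref{prop:unlink} shows that the class of $f$ is invariant, and Lemma~\ref{lem:roof} concludes.
\end{proof}

\begin{thm}\label{thm:inv}
Give $D$ a balanced marking. The isomorphism class of $C(D)$ in the relative homotopy category depends only on the colored oriented link. In particular, the homology groups $H(C(D)_P)$, together with all the isomorphisms $\Phi_\varphi$, are link invariants.
\end{thm}

\begin{proof}
A Reidemeister move changes the sum of the turning number and the writhe of each strand by an even integer. So we can keep the local weights unchanged by adding integral dots, and Proposition~\ref{prop:move} applies. The new marking is again balanced. Two balanced markings of one diagram are related by merging integral dots on edges and sliding them through crossings. This is the second case of Proposition~\ref{prop:move}.
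\end{proof}

From now on markings are balanced unless stated otherwise. The substitutions $g=tx$ define a grading on $C(D)$. With $t=q^2$, it is the usual quantum grading up to an overall shift.

\section{Functoriality}\label{sec:fun}

Let $\Sigma$ be a colored link cobordism, presented by a movie. For a connected component $\Sigma_0$ with incoming boundary $L_0$ and outgoing boundary $L_1$, put
\[
(\alpha,\beta)=\big(\chi(\Sigma_0)+|L_0|-|L_1|\big)\,(1,-\hf)+\big(\lk(L_1)-\lk(L_0)\big)\,(4,-1)\ \in\ZZ^2 .
\]
Let $\Sigma^\varphi$ be the cobordism $\Sigma$ with each component decorated by the corresponding unit $\delta^\alpha w^\beta$.

\begin{thm}\label{thm:fun}
For every coordinate change $\varphi\colon Q\to P$, the maps $\Phi_\varphi\circ C(\Sigma)_Q$ and $C(\Sigma^\varphi)_P\circ\Phi_\varphi$ are homotopic.
\end{thm}

\begin{proof}
Mark the intermediate diagrams, not necessarily in a balanced way, so that each step is a Reidemeister move as in Proposition~\ref{prop:move}, a Morse move, or a change of integral dots. Each step commutes with $\Phi$, up to homotopy, after being decorated by powers of $\delta$ and $w$. We add up their exponents on $\Sigma_0$.

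Let $\ell$ and $W$ be the total label and the total writhe of the part of the diagram belonging to $\Sigma_0$, and let $\Delta$ denote the change during a step. For a step with Euler characteristic $\chi$, the exponents add up to
\[
\Delta\ell+\Delta W\,(2,-\hf)+\chi\,(1,-\hf).
\]
For a Reidemeister move this expression is zero, by the equality of local weights. For the other steps $\Delta W=0$, and the expression is \eqref{eq:e}.

By (K2) the decorations on $\Sigma_0$ can be gathered at one point. At both ends the marking is balanced and $W=\sum_K\wri(K)+2\lk(L_i)$. So there
\[
\ell+W(2,-\hf)=-|L_i|(1,-\hf)+\lk(L_i)(4,-1).
\]
The sum over all steps is therefore $(\alpha,\beta)$.
\end{proof}

\begin{cor}
Concordances induce equivariant maps on homology. In particular, the splitting attached to a ribbon concordance \cite{LZ,CGLLSZ}, whose retraction is induced by the reversed concordance, is equivariant.
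\end{cor}

\begin{proof}
For an annulus between two knots, $(\alpha,\beta)=0$.
\end{proof}

\begin{cor}
The potentials $P$ and $Q$ define isomorphic monoidal functors, from uncolored links to the homotopy category of $R$-modules, if and only if $A_P$ and $A_Q$ are isomorphic Frobenius algebras.
\end{cor}

\begin{proof}
An isomorphism of functors restricts to one of Frobenius algebras on the unknot. Conversely, the traces are the maps of the cap, and Theorem~\ref{thm:fun} gives $\operatorname{tr}_Q(f)=\operatorname{tr}_P(w^{-1}\varphi(f))$. If $\varphi$ preserves the traces, then $w=1$ by nondegeneracy. In thickness one also $\delta=1$. So $\Sigma^\varphi=\Sigma$, and $\Phi_\varphi$ is natural. It is monoidal because gauges add under disjoint union.
\end{proof}

\section{Specializations}\label{sec:spec}

\subsection{Integral Witt action and Steenrod operations}
The polynomials $g\in\Bbbk[x]$ for which $g-x$ has nilpotent coefficients form a group under composition. Each defines a coordinate change over $\Bbbk_N$. The maps $v\mapsto\Phi(v\otimes1)$ on $C(D)\otimes\Bbbk$ compose in the same way as the substitutions $X_i\mapsto g(X_i)$.

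Take $g=x+\sum_{n\ge-1}c_nx^{n+1}$ with nilpotent indeterminates $c_n$. The coefficient of each monomial in the $c_n$ is a chain endomorphism of $C(D)$, defined over $\ZZ$. Write $-L_n$ for the coefficient of $c_n$.

\begin{cor}\label{cor:witt}
The following act on $C(D)$, and the induced actions on homology are link invariants:
\begin{enumerate}
\item the Witt algebra spanned by the $L_n$ with $n\ge-1$, over $\ZZ$;
\item the divided power form over $\ZZ$ of $\mathcal U(\sll_2)$, with $\mathsf e=L_{-1}$, $\mathsf h=2L_0$ and $\mathsf f=-L_1$;
\item after reduction modulo any prime $p$, the algebra of reduced Steenrod powers.
\end{enumerate}
Moreover, $\sum_{k=0}^N(-1)^kE_kL_{n+N-k}=0$ for all $n\ge-1$, where $E_0=1$.
\end{cor}

\begin{proof}
The first algebra is the Lie algebra of the group above. The second is the algebra of distributions of the subgroup of M\"obius transformations. The third is dual to the subgroup of additive polynomials $x+\sum_{i\geq 1}\xi_ix^{p^i}$ \cite{Mi}. Invariance is Theorem~\ref{thm:inv}.

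For $g=x+\eta h$ with $\eta^2=0$, the first-order terms of $\varphi(f)$ and of $u_{ij}$ are linear in the values $h(X_i)$. Taking $h=x^{n+1}P$ gives the last relation.
\end{proof}

In particular, $\mathsf e$ and $\mathsf f$ are $p$-differentials for every prime $p$, including $2$. The Steenrod powers preserve the ideal $(E_1,\dots,E_N)$, so they also act on non-equivariant homology. For such operations on nilHecke algebras see \cite{BC}.

\begin{rmk}\label{rmk:compare}
For $g=x-\eta x^{n+1}$ one has $u_{ij}=1-\eta\sum_{k+l=n}X_i^kX_j^l$. If $2$ is invertible, half-integral powers of this element make sense, so one may use the gauge $0$ on all webs. Formula \eqref{eq:e} then gives the operators of \cite{QRSW1,GR1,GR2} with parameters $s=\hf$ and $\lambda=\mu=0$. For $\sll_2$ these are the operators of \cite{QRSW2} with $t_1=t_2=\hf$. So these actions are, up to twists, the derivatives of $\Phi$.
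\end{rmk}

\subsection{Prime powers}
Let $\Bbbk$ be a field of characteristic $p$, and put $C=C(D)_{x^N}$ over $\Bbbk$. A base point on a component of thickness $1$ gives an action of $x$ on $C$, and the reduced complex is $C/xC$. For $N=p$ the next statement is the theorem of Shumakovitch and Wang \cite{Sh,Wa}; see also \cite{QRSW3}. Its proof uses only translations.

\begin{cor}
If $N$ is a power of $p$, then $C\cong(C/xC)\otimes\Bbbk[x]/(x^N)$ as graded complexes of $\Bbbk[x]/(x^N)$-modules. In particular, reduced homology does not depend on the base point.
\end{cor}

\begin{proof}
Let $R=\Bbbk[s]/(s^N)$, with $s$ of degree $2$. Since $(x+s)^N=x^N$, the translation $x\mapsto x+s$ is an automorphism of $R[x]/(x^N)$. It gives an $R$-linear automorphism $\Phi$ of $C\otimes R$ with $\Phi x=(x+s)\Phi$. Hence $(C/xC)\otimes R\cong(C\otimes R)/(x+s)$. The right-hand side is $C$, with $s$ acting as $-x$. The last claim follows by comparing Poincar\'e polynomials.
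\end{proof}

\subsection{Link homology on a curve}
Let $\Bbbk$ be algebraically closed, and let $Y$ be a smooth curve over $\Bbbk$. Functions on the universal divisor form a sheaf of algebras $\mathcal A$ on $\mathrm{Sym}^NY$, locally free of rank $N$. Its fibers are products of algebras $\Bbbk[x]/(x^n)$, so by Nakayama's lemma it is locally generated by one element.

A local generator gives a potential $P$, and two generators differ by a coordinate change. The complexes $C(D)_P$ therefore glue to a complex of vector bundles on $\mathrm{Sym}^NY$, equivariant for any algebraic group acting on $Y$. By Theorem~\ref{thm:inv} it is a link invariant up to equivariant quasi-isomorphism.

For $Y=\PP^1$ we get a complex $\K(D)$ on $\PP^N$, with homogeneous coordinates $E_0,\dots,E_N$. Let $\U_k$ be the chart $E_k\ne0$. The sections of $\K(D)$ over $\U_0$ form $C(D)\otimes\Bbbk$. This gives a finite-dimensional invariant of the kind sought in \cite[Section 6.2]{QRSW2}.

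\begin{cor}
The hypercohomology $\mathbb H^*(\PP^N,\K(D))$ is a finite-dimensional representation of $\mathrm{PGL}_2$, and it is an invariant of colored oriented links.\qed
\end{cor}

For the rest of this section links are uncolored. Let $\mathsf P_n$ be the $\gll_n$-polynomial, defined by
\[
q^n\mathsf P_n(L_-)-q^{-n}\mathsf P_n(L_+)=(q-q^{-1})\mathsf P_n(L_0)
\]
and by the value $\big(\frac{q^n-q^{-n}}{q-q^{-1}}\big)^r$ on the unlink with $r\ge0$ components. Put
\[
\mathsf J_n(L;q)=q^{(n-1)(|L|-2\lk L)}\,\mathsf P_n(L;q).
\]

Let $P=x^{N_1}(x-1)^{N_2}$, so that $A_P=\Bbbk[x]/(x^{N_1})\times\Bbbk[y]/(y^{N_2})$. A torus acts on it by scaling $x$ by $q_1^2$ and $y$ by $q_2^2$. The two idempotents split $C(D)_P$ according to labelings of the edges of $D$ by $1$ and $2$. By (K2), a summand is acyclic unless its labeling comes from a partition $L=L_1\sqcup L_2$ into sublinks.

\begin{lem}\label{lem:char}
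The equivariant Euler characteristic of the summand for $L=L_1\sqcup L_2$ is $\mathsf J_{N_1}(L_1;q_1)\,\mathsf J_{N_2}(L_2;q_2)$.
\end{lem}

\begin{proof}
The roots of $P$ form two clusters. We have $u_{ij}=q_r^2$ if $i,j$ both lie in cluster $r$, and $u_{ij}=1$ otherwise. On a labeled summand of a state space, the decorations act through a local algebra. Filtering by powers of its maximal ideal shows that an integral dot $\gamma$ multiplies the character by the monomial $\prod u_{ij}^{\gamma_{ij}}$. So for an admissible gauge $\gamma$, the character is $\prod u_{ij}^{\gamma_{ij}}$ times a quantity $\{\Gamma\}$ which depends only on the labeled web.

A crossing $x$ inside $L_r$ thus contributes $\{W_1\}-q_r^{\sgn(x)}\{W_0\}$. A crossing between $L_1$ and $L_2$ contributes $-\{W_0\}$, whatever its sign. The dots on a component $K$ of $L_r$ contribute the factor $q_r^{(N_r-1)(1+\wri K)}$.

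Divide the Euler characteristic by $\prod_rq_r^{(N_r-1)(|L_r|-2\lk L_r)}$. The result is an invariant of labeled links, by Theorem~\ref{thm:inv} and (K2). By the formulas above, it is unchanged by crossing changes between $L_1$ and $L_2$, and it satisfies the skein relation of $\mathsf P_{N_r}$ inside $L_r$. On unlinks it agrees with $\mathsf P_{N_1}(L_1;q_1)\mathsf P_{N_2}(L_2;q_2)$. These properties determine it.
\end{proof}

We also need twists by line bundles. Choose an integer $m$, and an integer $n_e$ for each edge $e$ of $D$. Form $\K^{n,m}(D)$ by tensoring with $\mathcal O_{\PP^N}(m)$ and, over the copy of $\mathcal A$ acting at each edge $e$, with $\mathcal O_{\PP^1}(n_e)$. This complex is $\mathrm{SL}_2$-equivariant. We grade it so that its sections over $\U_0$ are still the graded complex $C(D)\otimes\Bbbk$. On these sections $\mathsf f$ now acts by
\begin{equation}\label{eq:partial}
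\partial=-L_1-\sum_en_ex_e-mE_1,
\end{equation}
where $x_e$ is the decoration $x$ on the edge $e$. For a sublink $L'$, let $n(L')$ be the sum of the $n_e$ over its edges.

\begin{thm}\label{thm:euler}
With $t=q^2$, the graded Euler characteristic of $\mathbb H^*(\PP^N,\K^{n,m}(D))$ is the Laurent polynomial
\[
\mathsf Z^{n,m}(L)=\sum_{k=0}^N\ \sum_{L=L_1\sqcup L_2}
\frac{t^{\,mk+n(L_2)}\ \mathsf J_{N-k}(L_1;q)\ \mathsf J_k(L_2;q^{-1})}{\prod_{0\le j\le N,\ j\ne k}(1-t^{j-k})}.
\]
\end{thm}

\begin{proof}
The fixed points of the torus are the divisors $z_k=(N-k)\cdot0+k\cdot\infty$. The coordinates $E_j/E_k$ at $z_k$ have weights $t^{j-k}$. The fixed point formula gives
\[
\chi(\PP^N,\mathcal V)=\sum_k\frac{\operatorname{ch}(\mathcal V|_{z_k})}{\prod_{j\ne k}(1-t^{j-k})}
\]
for any equivariant bundle $\mathcal V$. The algebra at $z_k$ is $\Bbbk[x]/(x^{N-k})\times\Bbbk[y]/(y^k)$ with $y=1/x$, so Lemma~\ref{lem:char} applies with $q_1=q$ and $q_2=q^{-1}$. The local generators $E_k^m$ of $\mathcal O(m)$ at $z_k$, and $x^{n_e}$ of $\mathcal O(n_e)$ at $\infty$, give the power of $t$.
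\end{proof}

\subsection{$p$-DG structure}
Let $\Bbbk$ have characteristic $p$, and put $H=\Bbbk[\partial]/(\partial^p)$. Call a graded $H$-module \emph{stably finite} if it is the direct sum of a free module and a finite-dimensional one. The graded dimension of the latter defines its class in $\ZZ[q^{\pm1}]/(1+q^2+\dots+q^{2p-2})$, the Grothendieck ring of the stable category \cite{Kh2}. If two terms of a short exact sequence are stably finite, then so is the third, and the classes are additive.

The operator \eqref{eq:partial} comes from an action of the additive group, so $\partial^p=0$. The $p$-DG invariant built from $\mathsf f$ in \cite[Section 6.4]{QRSW2}, with $p$ odd and $t_1=t_2=\hf$, is of this form up to an overall grading shift. Indeed, by Remark~\ref{rmk:compare} its crossing complexes have the gauge $\kappa^x$, with $\mathsf f$ further twisted by $-\hf\sgn(x)\,x_e$ on both outgoing edges. Our dot $(0,1)$ twists $\mathsf f$ by $(N-2)x_e+E_1$. So that invariant corresponds to
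\begin{equation}\label{eq:nm}
n(K)\equiv\wri K+\lk(K,L\setminus K)+(N-2)\frac{1+\wri K}2,\qquad m\equiv\sum_K\frac{1+\wri K}2\pmod p .
\end{equation}

\begin{thm}\label{thm:pdg}
Let $N<p$. Then the homology of $C(D)\otimes\Fp$, with the $p$-differential \eqref{eq:partial}, is stably finite. The alternating sum of the classes of its homology groups is the image of $\mathsf Z^{n,m}(L)$. If $N\ge p$, the homology of the empty link with $\partial=\mathsf f$ is not stably finite.
\end{thm}

\begin{proof}
Extend scalars to an algebraically closed field $\Bbbk$, and suppose that $N<p$. On the sections of $\mathcal O(1)$ one has $\mathsf fE_i=-(i+1)E_{i+1}$, with $E_{N+1}=0$. This is a single Jordan block. So the vector field $\mathsf f$ on $\PP^N$ vanishes only at $z_0$.

Let $\U$ be an affine open set not containing $z_0$. We claim that every $\mathcal O(\U)$-module with a compatible $p$-differential is free over $H$. At each closed point of $\U$ there is a function $a$ which vanishes while $\partial a$ does not. Then $\partial^{p-1}(a^{p-1})$ takes the nonzero value $(p-1)!\,(\partial a)^{p-1}$ at that point. Hence $\sum h_ic_i=1$ for some functions $h_i$ and $c_i=\partial^{p-1}y_i$. As $\partial c_i=0$, the function $y=\sum h_i^pc_i^{p-1}y_i$ satisfies $\partial^{p-1}y=1$. If $\partial v=0$ in the module, then $v=\partial^{p-1}(yv)$. This proves the claim.

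Let $V$ be a finitely generated graded $\Bbbk_N$-module with a compatible $p$-differential. The number of its non-free cyclic $H$-summands is the dimension of $\ker\partial/\operatorname{im}\partial^{p-1}$. This space is finitely generated over $\Bbbk[E_1^p,\dots,E_N^p]$. By the claim it vanishes when any $E_i^p$ is inverted, so it is finite-dimensional. Thus the chain groups and the homology groups are stably finite, and they have the same alternating sum of classes.

Let $\mathcal V$ be a term of $\K^{n,m}(D)$, and take its \v{C}ech complex for the cover $\U_0,\dots,\U_N$. Only $\U_0$ contains $z_0$. So all summands of this complex except $\mathcal V(\U_0)$ are free over $H$. The class of $\mathcal V(\U_0)$ is therefore that of $\chi(\PP^N,\mathcal V)$, and Theorem~\ref{thm:euler} gives the formula.

Finally, on $\Bbbk_N$ one has $\mathsf fE_i=E_1E_i-(i+1)E_{i+1}$. If $N\ge p$, the image of $\mathsf f$ therefore vanishes on the $E_p$-axis. The elements $E_p^{pj}$, $j\geq 0$, then lie in the kernel of $\mathsf f$ and are linearly independent modulo its image.
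\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Unknot}
The homology of the unknot of thickness $a$ is $B_a$, and $\Phi_\varphi$ is the substitution $X_i\mapsto g(X_i)$. For $a=1$ it is $\varphi$ itself. So the action is faithful, and every automorphism of the algebra of the unknot extends to all links. For instance, the whole group $\operatorname{Aut}(\ZZ[x]/(x^N))$ acts on integral non-equivariant $\gll_N$-homology.

\subsection{Knots for $N=2$}
Let $K$ be a knot with Jones polynomial $V(t)$, so that $\mathsf J_2(K)=(1+t)V(t)$ and $\mathsf J_1(K)=1$. For $n(K)=0$, Theorem~\ref{thm:euler} gives
\[
\mathsf Z^{0,m}(K)=\frac{V(t)-2t^{m+1}+t^{2m+2}V(t^{-1})}{(1-t)^2}.
\]
For the positive trefoil $V=t+t^3-t^4$, and $\mathsf Z^{0,0}=-(t^{-2}+t^{-1}+1+t+t^2)$. This is minus the character of the five-dimensional Weyl module of $\mathrm{PGL}_2$.

By \eqref{eq:nm}, the $p$-DG invariant of \cite{QRSW2} for a knot with framing zero corresponds to $n(K)=0$ and $m=(p+1)/2$. Its class is thus a symmetrization of the Jones polynomial at a root of unity. For the unknot it is $(1+t+\dots+t^m)^2$, which vanishes exactly when $p=3$. This accounts for the vanishing observed in \cite[Section 6.4]{QRSW2}.

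\begin{thebibliography}{QRSWW}

\bibitem[BN]{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005).

\bibitem[BC]{BC} A.~Beliakova and B.~Cooper, \emph{Steenrod structures on categorified quantum groups}, Fund. Math. 241 (2018).

\bibitem[CGL+]{CGLLSZ} C.~Caprau, N.~Gonz\'alez, C.~R.~S.~Lee, A.~Lowrance, R.~Sazdanovi\'c and M.~Zhang, \emph{On Khovanov homology and related invariants}, in Research Directions in Symplectic and Contact Geometry and Topology, Springer, 2021.

\bibitem[ETW]{ETW} M.~Ehrig, D.~Tubbenhauer and P.~Wedrich, \emph{Functoriality of colored link homologies}, Proc. Lond. Math. Soc. 117 (2018); arXiv:1703.06691.

\bibitem[GR1]{GR1} A.~Gu\'erin and F.~Roz, \emph{An action of the Witt algebra on Khovanov--Rozansky homology}, arXiv:2501.19096.

\bibitem[GR2]{GR2} A.~Gu\'erin and F.~Roz, \emph{Symmetries of colored Khovanov--Rozansky homology}, arXiv:2610.13210.

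\bibitem[Kh1]{Kh1} M.~Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. 190 (2006).

\bibitem[Kh2]{Kh2} M.~Khovanov, \emph{Hopfological algebra and categorification at a root of unity: the first steps}, J. Knot Theory Ramifications 25 (2016).

\bibitem[KK]{KK} M.~Khovanov and N.~Kitchloo, \emph{A deformation of Robert--Wagner foam evaluation and link homology}, arXiv:2004.14197.

\bibitem[KR]{KR} M.~Khovanov and L.~Rozansky, \emph{Positive half of the Witt algebra acts on triply graded link homology}, Quantum Topol. 7 (2016); arXiv:1305.1642.

\bibitem[LZ]{LZ} A.~S.~Levine and I.~Zemke, \emph{Khovanov homology and ribbon concordances}, Bull. Lond. Math. Soc. 51 (2019).

\bibitem[Mi]{Mi} J.~Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. 67 (1958).

\bibitem[QRSW1]{QRSW1} Y.~Qi, L.-H.~Robert, J.~Sussan and E.~Wagner, \emph{Symmetries of $\gll_N$-foams}, arXiv:2212.10106.

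\bibitem[QRSW2]{QRSW2} Y.~Qi, L.-H.~Robert, J.~Sussan and E.~Wagner, \emph{Symmetries of equivariant Khovanov--Rozansky homology}, arXiv:2306.10729.

\bibitem[QRSW3]{QRSW3} Y.~Qi, L.-H.~Robert, J.~Sussan and E.~Wagner, \emph{Remarks on some infinitesimal symmetries of Khovanov--Rozansky homologies in finite characteristic}, arXiv:2412.08401.

\bibitem[QRSWW]{QRSWW} Y.~Qi, L.-H.~Robert, J.~Sussan, E.~Wagner and P.~Wedrich, \emph{Infinitesimal $\sll(2)$-symmetries on the equivariant skein lasagna module}, arXiv:2604.02997.

\bibitem[RW]{RW} L.-H.~Robert and E.~Wagner, \emph{A closed formula for the evaluation of foams}, Quantum Topol. 11 (2020); arXiv:1702.04140.

\bibitem[RWe]{RWe} D.~E.~V.~Rose and P.~Wedrich, \emph{Deformations of colored $\sll(N)$ link homologies via foams}, Geom. Topol. 20 (2016); arXiv:1501.02567.

\bibitem[Sh]{Sh} A.~Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. 225 (2014).

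\bibitem[Wa]{Wa} J.~Wang, \emph{On $\sll(N)$ link homology with mod $N$ coefficients}, arXiv:2111.02287.

\end{thebibliography}

\end{document}
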